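\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{eg}[thm]{Example}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QH}{\mathrm{QH}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\WL}{W_{\mathrm{Lie}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\emptyset}{\varnothing}

\title[The Jacobi ring of the Pl\"ucker coordinate mirror]{The Jacobi ring of the Pl\"ucker coordinate mirror of a flag variety}
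\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Kalashnikov showed that the partial derivatives of the Pl\"ucker coordinate mirror of a type A flag variety give relations in quantum cohomology. We determine the Jacobi ring of this mirror over $\ZZ$: it is quantum cohomology localized at the quantum parameters and at an explicit product of Schubert classes. The mirror has all of its expected critical points exactly off a hypersurface of quantum parameters, and this hypersurface is empty only for Grassmannians. The defect can be removed equivariantly: the entire equivariant quantum cohomology ring is the integral closure of the ring of parameters in the Jacobi ring of any one cluster chart. We also embed the Dubrovin connection in the Gauss--Manin system of the mirror. The main tool is an explicit open embedding into Rietsch's Lie theoretic mirror.
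\end{abstract}

\maketitle

\section{Introduction}

The quantum cohomology ring of a toric Fano manifold is the Jacobi ring of a Laurent polynomial that can be read off from its fan. Flag varieties are a natural place to look for non-toric versions of this statement, and they have several competing superpotentials.

The earliest are the Laurent polynomials of Eguchi--Hori--Xiong \cite{EHX}, Givental \cite{Giv} and Batyrev--Ciocan-Fontanine--Kim--van Straten \cite{BCFKS}, known as EHX mirrors. They can have too few critical points. Rietsch \cite[Theorem 7.2]{Rie06} identified their critical locus with an open part of the spectrum of quantum cohomology, which may miss entire components. Her Lie theoretic mirror \cite{Rie08} has the correct Jacobi ring, and for Grassmannians Marsh--Rietsch \cite{MR} rewrote it in Pl\"ucker coordinates. Their formula has two generalizations to flag varieties. That of Li--Rietsch--Yang--Zhang \cite{LRYZ} is the Lie theoretic mirror in new coordinates. The one studied here, due to Kalashnikov \cite{Kal}, is a different model. It is a function $W_P$ on an open subset $Y^\circ$ of a product of Grassmannians, and it restricts to the EHX mirror on one cluster chart.

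Chen and Kalashnikov \cite[Theorem A]{CK} constructed a \emph{Schubert map} $F$, from functions on the mirror to localized quantum cohomology, and proved that it kills the partial derivatives of $W_P$ in every cluster chart. This leaves open whether the derivatives give all relations, and how much of quantum cohomology $W_P$ detects. Something can be lost: for $\Fl(4;2,1)$ at $q=(1,1)$ there are eleven critical points rather than twelve \cite{Kal}. In this paper we settle both questions.

Fix $n=r_0>r_1>\dots>r_\rho>r_{\rho+1}=0$ and put $m_i=r_{i-1}-r_i$. Let $\Fl=\Fl(n;r_1,\dots,r_\rho)$ be the variety of flags of quotients of $\CC^n$. Its small quantum cohomology ring $\QH$ is free over $\ZZ[q]=\ZZ[q_1,\dots,q_\rho]$ of rank $\chi=\prod_{i=1}^\rho\binom{r_{i-1}}{r_i}$. Let $\delta^i_c\in\QH$ be the Schubert class pulled back from the class of the $c\times(n-r_i)$ rectangle on $\Gr(n,r_i)$, and set
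\[ D=\prod_{i=1}^\rho\prod_{c=1}^{r_i}\delta^i_c\in\QH,\qquad \Delta=\det\big(D*{}:\QH\to\QH\big)\in\ZZ[q]. \]
We write $q^{-1}$ for the inverses of all the $q_i$.

\begin{theorem}\label{thmA}
The Schubert map lifts to an isomorphism of $\ZZ[q^{\pm1}]$-algebras
\[ \Jac(W_P)\xrightarrow{\ \sim\ }\QH[q^{-1},D^{-1}], \]
which takes the class of $W_P$ to $c_1(\Fl)$.
\end{theorem}

Passing to a cluster chart recovers \cite[Theorem A]{CK}, together with its converse. One would like to dispense with $D$. The next result says that this is possible for general $q$, but for all $q$ only in the Grassmannian case.

\begin{theorem}\label{thmB}\leavevmode
\begin{enumerate}
\item[(a)] The polynomial $\Delta$ is nonzero, so $\QH$ embeds in $\Jac(W_P)$. At a point $q\in(\CC^*)^\rho$, the Jacobi ring of $W_P$ is isomorphic to the quantum cohomology ring if $\Delta(q)\ne0$, and has dimension less than $\chi$ if $\Delta(q)=0$.
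\item[(b)] $\Delta$ has a zero in $(\CC^*)^\rho$ if and only if $\rho\ge2$.
\end{enumerate}
\end{theorem}

Nevertheless the whole ring, with nothing inverted, can be recovered from the mirror, and even from a single chart. Let $\QH_T$ be the torus-equivariant quantum cohomology ring, an algebra over $\ZZ[y,q]$ with $y=(y_1,\dots,y_n)$. In \eqref{eq:WT} we define an equivariant superpotential $W^T$ by adding logarithms of frozen variables to $W_P$. For a choice $C$ of cluster in each Grassmannian factor, let $W^T_C$ be its expansion in that chart. A subscript $q$ denotes specialization at a complex point.

\begin{theorem}\label{thmC}
Let $C$ be any choice of clusters.
\begin{enumerate}
\item[(a)] $\QH_T$ is isomorphic to the integral closure of $\ZZ[y,q]$ in $\Jac(W^T_C)$.
\item[(b)] For every $q\in(\CC^*)^\rho$, the ring $\QH_{T,q}$ is isomorphic to the integral closure of $\CC[y]$ in $\Jac(W^T_C)_q$. For $y$ in a dense open subset of $\CC^n$, the specializations of $\QH_T$ and $\Jac(W^T_C)$ at $(y,q)$ are isomorphic.
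\end{enumerate}
\end{theorem}

Setting $y=0$ in the integral closure gives $\QH$. The closest earlier result is the recent paper \cite{CK26}, which treats Grassmannians. There, parameters of a different kind are added to the EHX mirror so that its critical locus becomes irreducible. The missing critical points are then found by taking a closure in the mirror Grassmannian and specializing. Theorem \ref{thmC} follows the same principle. It covers all flag varieties and all charts, and it needs no ambient space.

Marsh and Rietsch also embedded the Dubrovin connection of a Grassmannian in the Gauss--Manin system of its mirror. Let $G(W_P)$ be the Brieskorn lattice of $W_P$ and $\omega$ the logarithmic volume form of the rectangles chart (see \S\ref{sec:D}).

\begin{theorem}\label{thmD}
There is an injective $\CC[q^{\pm1},\hbar]$-linear map
\[ \iota:\QH[q^{-1}]\otimes\CC[\hbar]\to G(W_P),\qquad \iota(1)=[\omega],\]
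intertwining the Dubrovin and Gauss--Manin connections. It becomes an isomorphism after inverting $\Delta$ and completing $\hbar$-adically. It is not surjective if $\rho\geq2$, and for $\Fl(3;2,1)$ it is not surjective even after inverting $\Delta$.
\end{theorem}

All four theorems rest on Theorem \ref{thm:embed}, which identifies $(Y^\circ,W_P)$ with an explicit open subset of the Lie theoretic mirror. For $\rho=1$ such an identification is due to Marsh--Rietsch. Open embeddings of products of Richardson varieties are studied in general in \cite{GKSS}; what matters here is that the superpotentials agree. In particular, every EHX mirror is the restriction of the Lie theoretic superpotential to an open torus. For the torus embedding of \cite{Rie06} this is recorded as a conjecture in \cite[Remark 1.4]{LRYZ}; we do not compare the two embeddings. Theorem \ref{thmD} also uses Chow's mirror theorem \cite{Chow}, and the other three theorems do not.

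In \S\ref{sec:qh} and \S\ref{sec:mirrors} we recall quantum cohomology and the superpotentials. We construct the embedding in \S\ref{sec:band} and prove Theorem \ref{thmA} in \S\ref{sec:crit}. Theorems \ref{thmB}, \ref{thmC} and \ref{thmD} are proved in \S\S\ref{sec:B}--\ref{sec:D}.

\section{Quantum cohomology of flag varieties}\label{sec:qh}

\subsection{A presentation}
Put $\bar q_i=(-1)^{m_i}q_i$. For $1\le i\le\rho+1$, let $A_i(t)$ be a monic polynomial of degree $m_i$ with indeterminate coefficients. Define monic polynomials $P_i$ of degree $r_i$ by $P_{\rho+1}=1$, $P_\rho=A_{\rho+1}$ and
\begin{equation}\label{eq:euclid}
P_{i-1}=A_iP_i-\bar q_iP_{i+1}\qquad(1\le i\le\rho).
\end{equation}

\begin{thm}[\cite{AS,Kim,CF,AC}]\label{thm:pres}
The ring $\QH_T$ is generated over $\ZZ[y,q]$ by the coefficients of $A_1,\dots,A_{\rho+1}$, subject only to the $n$ relations
\begin{equation}\label{eq:P0}
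P_0(t)=(t+y_1)\cdots(t+y_n).
\end{equation}
It is free of rank $\chi$ over $\ZZ[y,q]$, and $\QH=\QH_T/(y)$.
\end{thm}

The ring is graded, with $\deg y_j=1$ and $\deg q_i=m_i+m_{i+1}$. The coefficients of $P_i$ represent the Chern classes of the tautological quotient bundle $Q_i$ of rank $r_i$.

\subsection{Rectangular Schubert classes}
We write $j\times k$ for the partition with $j$ rows of length $k$. As in \cite{CK}, Schubert classes are indexed by tuples $(\mu^1,\dots,\mu^\rho)$ with $\mu^i\subseteq r_i\times m_i$. Such a tuple stands for the permutation $w^1\cdots w^\rho$, where $w^i$ is the Grassmannian permutation of shape $\mu^i$ with descent $r_i$. Given
\begin{equation}\label{eq:indices}
1\le k\le m_i,\quad 0\le j\le r_i,\qquad\text{put}\qquad \beta=n-r_{i-1}+k,\quad c=m_i+j-k .
\end{equation}
For $i\le\rho$, let $\sigma^i_{j,k}$ be the class of the tuple $(c\times m_1,\dots,c\times m_{i-1},j\times k,\emptyset,\dots,\emptyset)$. Multiplying out the permutations shows that $\sigma^i_{c,m_i}=\delta^i_c$. We set $\delta^0_c=1$.

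Write $P_1=\sum_a e_at^{r_1-a}$ and $s^1_\lambda=\det(e_{\lambda'_a-a+l})_{a,l}\in\QH$. We need the quantum hook theorem only for rectangles.

\begin{thm}[{\cite[Theorem B(a)]{CK}}]\label{thm:hook}
With the notation \eqref{eq:indices}, put $q^{(\beta)}=\prod_{l<i}q_l^{\beta-n+r_l}$. Then
\[ s^1_{(r_1-r_i+j)\times\beta}=q^{(\beta)}\sigma^i_{j,k}\quad\text{in }\QH. \]
\end{thm}

\section{Cluster charts and superpotentials}\label{sec:mirrors}

\subsection{Pl\"ucker coordinates}
Let $m=n-r$. We represent a point of the Grassmannian of quotients $\Gr(n,r)$ by an $n\times m$ matrix whose columns span the kernel. For $\lambda\subseteq r\times m$, let $p_\lambda$ be its minor on the rows $I_\lambda=\{r+l-\lambda'_l:1\le l\le m\}$. In particular
\[ I_{j\times k}=[r-j+1,r-j+k]\cup[r+k+1,n]. \]
The partitions $j\times m$ and $r\times k$, including $\emptyset$, are called \emph{frozen}. Let $\Gr(n,r)^\circ$ be the affine scheme over $\ZZ$ on which their coordinates are invertible, and normalize $p_\emptyset=1$. If $\lambda\neq r\times m$ is frozen, $\lambda^+$ denotes the unique partition in $r\times m$ obtained by adding a box to $\lambda$.

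The rectangular Pl\"ucker coordinates form a cluster. As in \cite{CK}, a \emph{cluster} means any set obtained from this one by mutations along three-term Pl\"ucker relations. Every $p_\lambda$ is an integral Laurent polynomial in each cluster, and is positive wherever the cluster is positive \cite{Scott}. So a cluster chart is the open subscheme on which its members are invertible.

\subsection{The Pl\"ucker coordinate mirror}
Let $Y^\circ=\prod_{i=1}^\rho\Gr(r_{i-1},r_i)^\circ$, with coordinates $p^i_\lambda$, and put $p^{\rho+1}_\emptyset=1$. After the cancellations in its definition, the superpotential of \cite[\S\S3--4]{Kal} reads
\begin{equation}\label{eq:WP}
W_P=\sum_{i=1}^\rho\Bigg(\sum_{\substack{\lambda\text{ frozen}\\ \lambda\ne r_i\times m_i}}\frac{p^i_{\lambda^+}}{p^i_\lambda}
+q_i\sum_{a=m_{i+1}}^{r_i}\frac{p^i_{(a-1)\times(m_i-1)}\,p^{i+1}_{(a-m_{i+1})\times1}}{p^i_{a\times m_i}}\Bigg).
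\end{equation}
For $\rho=1$ this is the Marsh--Rietsch superpotential. With the notation \eqref{eq:indices}, the Schubert map of \cite{CK} is determined by
\begin{equation}\label{eq:F}
F(p^i_{j\times k})=\sigma^i_{j,k}/\delta^{i-1}_c\qquad(j\ge1).
\end{equation}

For $1\le\beta\le n-1$, write $\beta=n-r_{i-1}+k$ with $1\le i\le\rho+1$ and $1\le k\le m_i$. Define
\begin{equation}\label{eq:WT}
f_\beta=p^i_{r_i\times k}\prod_{l<i}p^l_{(n-\beta)\times m_l},\qquad
W^T=W_P+\sum_{\beta=1}^{n-1}(y_\beta-y_{\beta+1})\log f_\beta .
\end{equation}
Each nonempty frozen variable occurs in exactly one $f_\beta$. Only the differential $dW^T$ along $Y^\circ$ will be used, and it is algebraic. Let $\Jac(W^T)$ be the coordinate ring of its zero scheme in $Y^\circ\times\Spec\ZZ[y,q^{\pm1}]$, so that $\Jac(W_P)=\Jac(W^T)/(y)$. The ring $\Jac(W^T_C)$ is the localization of $\Jac(W^T)$ at the members of $C$.

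\subsection{The Lie theoretic mirror}
Let $\vv_1,\dots,\vv_n$ be the standard basis. Let $U\subset GL_n$ be the group of upper unitriangular matrices, with the additive character $\psi(u)=\sum_a u_{a,a+1}$. Put $\kappa_i=\bar q_1\cdots\bar q_{i-1}$, and define a block antidiagonal matrix $w$ by
\[ w\,\vv_{n-r_{i-1}+k}=\kappa_i\vv_{r_i+k}\qquad(1\le i\le\rho+1,\ 1\le k\le m_i). \]
Rietsch's mirror \cite{Rie08}, in the form used in \cite[\S6]{LT}, is the scheme $Z$ over $\ZZ[q^{\pm1}]$ with
\[ Z(R)=\{b\in U(R)\,w\,U(R): b\text{ is lower triangular}\},\qquad \WL(u_1wu_2)=\psi(u_1)+\psi(u_2). \]
The function is well defined: if $u$ and $w^{-1}uw$ both lie in $U$, then $u$ is block diagonal and $\psi(w^{-1}uw)=\psi(u)$. The equivariant superpotential is $\WL^T=\WL+\sum_jy_j\log b_{jj}$.

For $\beta+c\le n$, let $\tau_{\beta,c}(b)$ be the minor of $b$ on the columns $[1,\beta]$ and the rows $[n-c-\beta+1,n-c]$. Let $Z^\circ\subseteq Z$ be the open subscheme on which
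\[ \tau=\prod_{i=1}^\rho\prod_{c=1}^{r_i}\tau_{n-r_i,c} \]
is invertible.

\section{Band matrices and the Lie theoretic mirror}\label{sec:band}

We begin with a single Grassmannian. Fix a commutative ring $R$ and a point of $\Gr(n,r)^\circ(R)$, with kernel $K\subset R^n$.

\begin{lem}\label{lem:band}\leavevmode
\begin{enumerate}
\item[(a)] There is a unique $n\times m$ matrix $N$ whose columns span $K$ and whose $k$th column is supported on $[k,r+k]$, with $N_{r+k,k}=1$. The minor of $N$ on the columns $[1,k]$ and the rows $[r-j+1,r-j+k]$ is $p_{j\times k}$. Moreover
\[ N_{r+k-1,k}=p_{(r\times(k-1))^+}/p_{r\times(k-1)}. \]
\item[(b)] There is a unique $r\times n$ matrix $M$ with $MN=0$ whose $a$th row is supported on $[a,a+m]$, with $M_{aa}=1$. It satisfies
\[ M_{a,a+1}=-\frac{p_{((r-a)\times m)^+}}{p_{(r-a)\times m}},\qquad M_{a,a+m}=(-1)^m\frac{p_{(r-a+1)\times m}}{p_{(r-a)\times m}}. \]
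\item[(c)] The last $r$ columns of $M$ form an invertible lower triangular matrix $L$, and
\[ (L^{-1})_{r,\,r+1-a}=(-1)^m\,p_{(a-1)\times(m-1)}/p_{a\times m}\qquad(1\le a\le r). \]
\end{enumerate}
\end{lem}

\begin{proof}
(a) The $k$th column has prescribed entries on $[1,k-1]\cup[r+k,n]=I_{r\times(k-1)}$. It therefore exists and is unique, since $p_{r\times(k-1)}$ is a unit. The rows $[r+k+1,n]$ of $N$ vanish in the first $k$ columns and are unitriangular in the others. This gives the statement about $p_{j\times k}$. Likewise, the minor on the rows $[1,k-1]\cup\{r+k-1\}\cup[r+k+1,n]$ is $p_{r\times(k-1)}N_{r+k-1,k}$, and these rows index $(r\times(k-1))^+$.

(b) The $a$th row of $M$ expresses row $a$ of $N$ in terms of the rows $[a+1,a+m]$, whose determinant is the unit $p_{(r-a)\times m}$. Cramer's rule gives $M_{a,a+k}=(-1)^kp_{(m^{r-a},k)}/p_{(r-a)\times m}$.

(c) Let $N_0$ be the bottom $m\times m$ block of $N$, and put
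\begin{equation}\label{eq:Mtilde}
\widetilde M=\begin{pmatrix}M\\ 0\ \ N_0^{-1}\end{pmatrix}\in U,\qquad\text{so that}\qquad \widetilde MN=\begin{pmatrix}0\\ I_m\end{pmatrix}.
\end{equation}
By Jacobi's complementary minor identity, the maximal minor of $M$ on the complement of $I_\lambda$ is $(-1)^{|\lambda|}p_\lambda$. Put $h=r+1-a$. The cofactor formula expresses $(L^{-1})_{r,h}$ as $(-1)^{a-1}$ times the minor of $L$ on the rows $[h+1,r]$ and columns $[h,r-1]$, divided by $L_{hh}\cdots L_{rr}$. This minor equals the maximal minor of $M$ on the columns $[1,h]\cup[m+h,n-1]$, which is $(-1)^{(a-1)(m-1)}p_{(a-1)\times(m-1)}$. By (b), the denominator is $(-1)^{am}p_{a\times m}$. The signs combine to $(-1)^m$.
\end{proof}

We now define a matrix $b=\Psi(p)$ for each $p\in Y^\circ(R)$, where $R$ is a $\ZZ[q^{\pm1}]$-algebra, by induction on $\rho$. If $\rho=0$, then $b$ is the identity. Otherwise put $r=r_1$ and $m=m_1$, and let $N,M,L$ come from the first factor of $Y^\circ$. Primes will denote the data for $\Fl(r_1;r_2,\dots,r_\rho)$, with parameters $q_2,\dots,q_\rho$. Let $b'$ be the $r\times r$ matrix attached to the remaining factors, and set
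\begin{equation}\label{eq:b}
b=\left(\ N\ \middle|\ \begin{matrix}0_{m\times r}\\ \bar q_1L^{-1}b'\end{matrix}\ \right).
\end{equation}
This matrix is lower triangular, and $Mb=(\,0\mid\bar q_1b'\,)$.

\begin{thm}\label{thm:embed}
The map $\Psi$ is an isomorphism $Y^\circ\times\Spec\ZZ[q^{\pm1}]\to Z^\circ$. It satisfies $\Psi^*\WL=W_P$ and $\Psi^*d\WL^T=dW^T$. With the notation \eqref{eq:indices}, for $1\le i\le\rho+1$,
\begin{equation}\label{eq:minors}
\Psi^*\tau_{\beta,c}=q^{(\beta)}\,p^i_{j\times k}\prod_{l<i}p^l_{c\times m_l}.
\end{equation}
\end{thm}

\begin{proof}
We use induction on $\rho$, the case $\rho=0$ being trivial, and we work with $R$-points.

\emph{Minors.} Let $b$ have the form \eqref{eq:b}, with $b'$ arbitrary. We claim that
\begin{equation}\label{eq:rec}
\tau_{\beta,c}(b)=q_1^{\beta-m}\,p^1_{c\times m}\,\tau_{\beta-m,c}(b')\qquad(m\le\beta\le n-c).
\end{equation}
Put $s=n-c-\beta$, and write $b_l$ for the $l$th column of $b$. Then
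\[ \tau_{\beta,c}(b)=\det(\vv_1,\dots,\vv_s,b_1,\dots,b_\beta,\vv_{n-c+1},\dots,\vv_n). \]
Multiply on the left by $\widetilde M$ and expand along the columns $\widetilde Mb_1,\dots,\widetilde Mb_m$, using \eqref{eq:Mtilde}. The result is
\[ (-1)^{m(\beta-m+c)}\det(M\vv_1,\dots,M\vv_s,\ \bar q_1b'_1,\dots,\bar q_1b'_{\beta-m},\ M\vv_{n-c+1},\dots,M\vv_n). \]
Here the first $s$ columns are upper unitriangular, and the last $c$ columns are the last $c$ columns of $L$. So the determinant is $\bar q_1^{\beta-m}\tau_{\beta-m,c}(b')\cdot(-1)^{mc}p^1_{c\times m}$, which proves \eqref{eq:rec}. Iterating \eqref{eq:rec} and finishing with Lemma \ref{lem:band}(a) gives \eqref{eq:minors}. In particular $\tau(\Psi(p))$ is a unit.

\emph{The superpotential.} By induction $b'=u_1'w'u_2'$. Let $X$ be the product of $N_0^{-1}$ and the block of $b$ in the last $m$ rows and last $r$ columns. Then
\[ \widetilde Mb=\begin{pmatrix}0&\bar q_1b'\\ I_m&X\end{pmatrix},\qquad w=\begin{pmatrix}0&\bar q_1w'\\ I_m&0\end{pmatrix}, \]
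and hence
\[ b=\widetilde M^{-1}\begin{pmatrix}u_1'&0\\0&I_m\end{pmatrix} w\begin{pmatrix}I_m&0\\0&u_2'\end{pmatrix}\begin{pmatrix}I_m&X\\0&I_r\end{pmatrix}. \]
So $b\in Z^\circ(R)$, and $\WL(b)=\WL(b')-\psi(\widetilde M)+X_{m,1}$. By Lemma \ref{lem:band},
\[ -\psi(\widetilde M)=-\sum_{a=1}^rM_{a,a+1}+\sum_{k=2}^mN_{r+k-1,k}=\sum_{\substack{\lambda\text{ frozen}\\ \lambda\ne r\times m}}\frac{p^1_{\lambda^+}}{p^1_\lambda}. \]
Since $N_0$ is upper unitriangular, Lemma \ref{lem:band}(c) gives
\[ X_{m,1}=b_{n,m+1}=q_1\sum_{a=1}^r\frac{p^1_{(a-1)\times(m-1)}}{p^1_{a\times m}}\,b'_{r+1-a,1}. \]
By Lemma \ref{lem:band}(a) for the second factor, $b'_{r+1-a,1}$ equals $p^2_{(a-m_2)\times1}$ if $a\ge m_2$, and is zero otherwise. This also holds when $\rho=1$ and $b'$ is the identity. We have obtained the $i=1$ summand of \eqref{eq:WP}, so $\Psi^*\WL=W_P$.

Taking $j=r_i$ in \eqref{eq:minors} gives $b_{11}\cdots b_{\beta\beta}=q^{(\beta)}f_\beta$ for $\beta<n$, while $\det b=\det w$ depends only on $q$. Summation by parts yields $\Psi^*d\WL^T=dW^T$.

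\emph{Bijectivity.} Let $b=u_1wu_2\in Z^\circ(R)$. For $k\le m$, the column $b_k$ lies in $\vv_{r+k}+\langle \vv_1,\dots,\vv_{r+k-1}\rangle$, and it vanishes above row $k$. So the first $m$ columns form a band matrix $N$ as in Lemma \ref{lem:band}(a). Its frozen minors $b_{11}\cdots b_{kk}$ and $\tau_{m,c}(b)$ are units, so it comes from a unique point of $\Gr(n,r)^\circ(R)$. There is then a unique $b'$ for which \eqref{eq:b} holds, and $b'$ is lower triangular. Write
\[ \widetilde Mu_1=\begin{pmatrix}g_1&g_2\\0&g_3\end{pmatrix},\qquad u_2=\begin{pmatrix}x_1&x_2\\0&x_3\end{pmatrix},\]
with diagonal blocks of sizes $(r,m)$ and $(m,r)$ respectively. The top $r$ rows of $\widetilde Mb=(\widetilde Mu_1)wu_2$ read
\[ (\,0\mid\bar q_1b'\,)=(\,g_2x_1\mid g_2x_2+\bar q_1g_1w'x_3\,). \]
Thus $g_2=0$ and $b'=g_1w'x_3\in Z'(R)$. By \eqref{eq:rec}, $b'\in Z'^\circ(R)$, and by induction $b'$ comes from a unique point of the remaining factors.
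\end{proof}

\section{Critical points and quantum cohomology}\label{sec:crit}

The two propositions in this section are type A forms of Rietsch's description of the critical locus \cite{Rie08} and of Peterson's presentation of quantum cohomology (see \cite{Rie03}). We give direct proofs, because we need them explicitly, equivariantly and over $\ZZ$.

Let $R$ be a $\ZZ[y,q^{\pm1}]$-algebra, and let $P_0$ be given by \eqref{eq:P0}. Identify $R^n$ with $V=R[t]/(P_0)$ by $\vv_j=\prod_{l<j}(t+y_l)$. Multiplication by $t$ has the matrix $J$ with diagonal $(-y_1,\dots,-y_n)$, ones just below the diagonal, and zeros elsewhere. A matrix lies in $U$ exactly when its columns are monic polynomials of degrees $0,1,\dots,n-1$.

\begin{prop}\label{prop:commute}
A point $b\in Z(R)$ lies in the zero scheme of $d\WL^T$ if and only if $bJ=Jb$.
\end{prop}

\begin{proof}
The lifts of $b$ to $R[\theta]/(\theta^2)$ are the matrices $(1+\theta\xi)b(1+\theta\eta)$, where $\xi$ and $\eta$ are strictly upper triangular and $\zeta=b^{-1}\xi b+\eta$ is lower triangular. Here $\xi$ is arbitrary and determines $\eta$. On this tangent vector, $d\WL$ takes the value $\tr(J\xi)+\tr(J\eta)$, and $\sum_jy_j\,d\log b_{jj}$ takes the value $\sum_jy_j\zeta_{jj}=-\tr(J\zeta)$. The sum is $\tr((J-bJb^{-1})\xi)$. As $J-bJb^{-1}$ is strictly lower triangular, this vanishes for all $\xi$ exactly when $J=bJb^{-1}$.
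\end{proof}

By Theorem \ref{thm:pres}, an $R$-point of $\Spec\QH_T$ is a sequence of monic polynomials $P_1,\dots,P_\rho$, of degrees $r_1,\dots,r_\rho$, satisfying \eqref{eq:euclid} for some monic $A_i$. In other words, it is a run of Euclid's algorithm on $(P_0,P_1)$ with prescribed degrees and leading coefficients. It is determined by $P_1$.

\begin{prop}\label{prop:euclid}
Sending such a sequence to multiplication by $P_1$ on $V$ gives a bijection onto $\{b\in Z(R):bJ=Jb\}$. If $y=0$, then $\WL(b)$ is the image of $c_1(\Fl)$ in $R$.
\end{prop}

\begin{proof}
Given the sequence, let $b$ be multiplication by $P_1$. It is a polynomial in $J$, so it is lower triangular. Define
\begin{equation}\label{eq:B}
B_1=1,\qquad B_2=A_1,\qquad B_{i+1}=A_iB_i-\bar q_{i-1}B_{i-1}\quad(2\le i\le\rho).
\end{equation}
Then $B_i$ is monic of degree $n-r_{i-1}$, and \eqref{eq:euclid} gives $b(B_i)=\kappa_iP_i$ by induction. For $1\le i\le\rho+1$ and $0\le k<m_i$, the polynomials $t^kB_i$ are monic of degrees $0,\dots,n-1$, each degree occurring once. So they are the columns of some $v\in U$. In the same way, the $t^kP_i$ are the columns of some $u\in U$. The identities $b(t^kB_i)=\kappa_it^kP_i$ say that $bv=uw$. Hence $b\in Z(R)$.

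Conversely, let $b=uwv^{-1}\in Z(R)$ commute with $J$. Then $b$ is multiplication by $P_1:=b(1)$, which is monic of degree $r_1$. Write $V_{<d}$ for the polynomials of degree less than $d$. For $1\le i\le\rho$, the module $K_i=b(V_{<n-r_i})=u\langle\vv_a:a>r_i\rangle$ is a complement of $V_{<r_i}$. If $B$ is monic of degree $n-r_i$, then $b(B)\in\kappa_{i+1}u\vv_{r_{i+1}+1}+K_i$. Therefore:
\begin{enumerate}
\item[$(*)$] if $B$ is monic of degree $n-r_i$ and $b(B)\in V_{<r_i}$, then $b(B)$ is $\kappa_{i+1}$ times a monic polynomial of degree $r_{i+1}$.
\end{enumerate}
Suppose $P_1,\dots,P_i$ and $B_1,\dots,B_i$ have been constructed, with $b(B_l)=\kappa_lP_l$. Divide to get $P_{i-1}=A_iP_i-S$ with $\deg S<r_i$, and define $B_{i+1}$ by \eqref{eq:B}. Then $b(B_{i+1})=\kappa_iS$. By $(*)$, $S=\bar q_iP_{i+1}$ with $P_{i+1}$ monic of degree $r_{i+1}$. This constructs the inverse map.

Finally let $y=0$. The second highest coefficient of $P_i$ is $c_1(Q_i)$. The terms involving $q$ in \eqref{eq:euclid} and \eqref{eq:B} do not affect second highest coefficients, so that of $B_{i+1}$ is $-c_1(Q_i)$. With $u$ and $v$ as in the first paragraph,
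\[ \WL(b)=\psi(u)-\psi(v)=\sum_{i=1}^\rho(m_i+m_{i+1})\,c_1(Q_i)=c_1(\Fl).\qedhere \]
\end{proof}

For the Lie theoretic mirror, the last statement was first proved in \cite{LRYZ}. We can now prove Theorem \ref{thmA} together with its equivariant form.

\begin{thm}\label{thm:equiv}
Let $\mathbf b$ be the matrix, with entries in $\QH_T$, of multiplication by $P_1$, and let $D_T=\tau(\mathbf b)$. There is an isomorphism of $\ZZ[y,q^{\pm1}]$-algebras
\[ \Theta:\Jac(W^T)\xrightarrow{\ \sim\ }\QH_T[q^{-1},D_T^{-1}]. \]
At $y=0$, the element $D_T$ becomes $D$ times a monomial in $q$, the map $\Theta$ satisfies \eqref{eq:F}, and $\Theta(W_P)=c_1(\Fl)$.
\end{thm}

\begin{proof}
Propositions \ref{prop:commute} and \ref{prop:euclid} are natural in $R$. They identify the critical scheme of $\WL^T$ on $Z$ with $\Spec\QH_T[q^{-1}]$, the universal critical point being $\mathbf b$. Restricting to $Z^\circ$ and applying Theorem \ref{thm:embed} gives $\Theta$.

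At $y=0$, the matrix $\mathbf b$ is Toeplitz, with $\mathbf b_{al}=e_{r_1+l-a}$. With the notation \eqref{eq:indices}, Theorem \ref{thm:hook} therefore gives
\[ \tau_{\beta,c}(\mathbf b)=s^1_{(r_1-r_i+j)\times\beta}=q^{(\beta)}\sigma^i_{j,k}. \]
The case $k=m_i$ identifies $D_T$. Comparing with \eqref{eq:minors}, we find
\[ \Theta\Big(p^i_{j\times k}\prod_{l<i}p^l_{c\times m_l}\Big)=\sigma^i_{j,k},\qquad\text{and in particular}\qquad \Theta\Big(\prod_{l<i}p^l_{c\times m_l}\Big)=\delta^{i-1}_c. \]
Dividing gives \eqref{eq:F}. The last claim follows from Proposition \ref{prop:euclid}.
\end{proof}

\begin{eg}
For $\Fl(4;2,1)$, Theorem \ref{thm:hook} gives $\delta^1_2=e_2^2$, $q_1\delta^2_1=e_2^3$ and $\delta^1_1=e_1^2-e_2$. The relations give $q_1=e_1^3-2e_1e_2$ and $q_1^2q_2=e_2^4$. So only $\delta^1_1$ fails to be a unit in $\QH[q^{-1}]$. Where it vanishes, $(q_1,q_2)=(-e_1^3,e_1^2)$. Hence critical points are lost exactly on the curve $q_1^2=q_2^3$, in agreement with \cite{Kal}. At $q=(1,1)$ the lost point has $P_1=t^2-t+1$ and $P_2=t$, so $c_1(\Fl)=-3$ there. This is the missing critical value found in \cite[Remark 1.5]{LRYZ}.
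\end{eg}

\section{Proof of Theorem \ref{thmB}}\label{sec:B}

For $q\in(\CC^*)^\rho$, the algebra $\QH_q$ has dimension $\chi$. Its localization at $D$ is a quotient of it, and is the whole algebra exactly when $\Delta(q)\ne0$. By Theorem \ref{thmA}, it remains to show that $\Delta\neq0$ and to prove (b).

Expanding $t^n/P_1$ in powers of $t^{-1}$ gives $\sum_k(-1)^kh_kt^{m_1-k}$, where $h_k=s^1_{(k)}$. The polynomial part of this series is $A_1$, so
\begin{equation}\label{eq:A0}
\delta^1_1=h_{m_1}=(-1)^{m_1}A_1(0)\quad\text{in }\QH.
\end{equation}

Suppose first that $\rho=1$. Then $t^n/P_1=A_1-\bar q_1/P_1$, so $h_k=0$ for $m_1<k<n$. The Jacobi--Trudi formula gives $\delta^1_c=h_{m_1}^c$. Since $A_1(0)P_1(0)=\bar q_1$, the element $D$ is a unit in $\QH[q^{-1}]$, and $\Delta$ has no zero in $\CC^*$. Also, $\Spec\QH_q$ is the scheme of monic factors of degree $r_1$ of the separable polynomial $t^n+\bar q_1$. So for $q_1\ne0$ the Marsh--Rietsch superpotential has $\binom n{r_1}$ critical points, all nondegenerate.

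For general $\rho$ we degenerate to this case. For $\eps\in\CC^*$ put $\eps_i=\eps^{\rho-i}$, and define $q(\eps)$ by $q_i(\eps)=\eps_i^{r_{i-1}}\eps_{i+1}^{-r_{i+1}}$.

\begin{lem}\label{lem:degen}
For small $\eps\ne0$, the function $W_P$ at $q(\eps)$ has at least $\chi$ distinct critical points. They have the form $p^i_\lambda=\eps_i^{|\lambda|}\tilde p^i_\lambda(\eps)$, where $\tilde p(\eps)$ has a limit in $Y^\circ$ as $\eps\to0$.
\end{lem}

\begin{proof}
The substitution $p^i_\lambda=\eps_i^{|\lambda|}\tilde p^i_\lambda$ is an automorphism of $Y^\circ$. It turns \eqref{eq:WP} into $\sum_i\eps_iW_i$, where
\[ W_i=\sum_\lambda\frac{\tilde p^i_{\lambda^+}}{\tilde p^i_\lambda}+\sum_{a=m_{i+1}}^{r_i}\eps^{r_i-a}\,\frac{\tilde p^i_{(a-1)\times(m_i-1)}\,\tilde p^{i+1}_{(a-m_{i+1})\times1}}{\tilde p^i_{a\times m_i}}. \]
Write $d_i$ for the differential along the $i$th factor, and put $W_0=0$. The critical point equations are
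\[ d_iW_i+\eps\,d_iW_{i-1}=0\qquad(1\le i\le\rho), \]
and they make sense at $\eps=0$. There $W_i$ is the Marsh--Rietsch superpotential of $\Gr(r_{i-1},r_i)$ with quantum parameter $\tilde p^{i+1}_{r_{i+1}\times1}$. This parameter is frozen, hence nonzero. Solving for $i=\rho,\rho-1,\dots,1$ in turn gives $\chi$ solutions. At each of them the Jacobian is block triangular, with invertible Hessians on the diagonal. The implicit function theorem now applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Lemma \ref{lem:degen} and Theorem \ref{thmA}, $\Delta(q(\eps))\ne0$ for small $\eps\neq0$. This proves (a). It also shows that the points in the lemma are all the points of $\Spec\QH_{q(\eps)}$.

For (b), let $\rho\ge2$, and suppose that $\Delta$ has no zero in $(\CC^*)^\rho$. Then its factor $\Delta_1=\det(\delta^1_1*{})$ is a monomial. At $q=(1,0,\dots,0)$, the relations \eqref{eq:euclid} give $t^n=(A_1A_2-\bar q_1)P_2$. So $A_1(0)A_2(0)=\bar q_1\ne0$ at every complex point of this fiber, and $\Delta_1(1,0,\dots,0)\ne0$ by \eqref{eq:A0}. Thus $\Delta_1$ is a constant multiple of $q_1^d$, and homogeneity gives $d(m_1+m_2)=m_1\chi$. In particular $d>0$. Since $q_1(\eps)=\eps_1^{m_1+m_2}\eps^{r_2}$, we get
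\[ \eps_1^{-m_1\chi}\Delta_1(q(\eps))=\mathrm{const}\cdot\eps^{r_2d}\longrightarrow0\qquad\text{as }\eps\to0. \]
On the other hand, $\delta^1_1=F(p^1_{1\times m_1})$. So the left side is the product of the values of $\tilde p^1_{1\times m_1}$ at the $\chi$ points of Lemma \ref{lem:degen}. This coordinate is frozen, so the product has a nonzero limit. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thmC}}\label{sec:C}

By Theorem \ref{thm:equiv}, $\Jac(W^T_C)$ is a localization of $\QH_T$. We show that $\QH_T$ is a normal domain, and that this localization is not the zero ring.

\begin{prop}\label{prop:normal}
The ring $\QH_T$ is a normal domain. So is $\QH_{T,q}$ for each $q\in(\CC^*)^\rho$.
\end{prop}

\begin{proof}
The rings are finite and free over $\ZZ[y,q]$ and $\CC[y]$ respectively, so they are Cohen--Macaulay. We apply the Jacobian criterion to the $n$ equations \eqref{eq:P0}, viewing their derivatives as polynomials of degree less than $n$. Up to sign, the derivative with respect to $y_j$ is $\prod_{l\ne j}(t+y_l)$. The derivative with respect to the constant term of $A_1$ is $P_1$.

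If the $y_j$ are distinct, the derivatives with respect to the $y_j$ already span. Suppose that exactly one pair of the $y_j$ coincide, and that all $q_i$ are nonzero. Then these derivatives span the hyperplane of polynomials vanishing at the double root of $P_0$. By \eqref{eq:euclid}, $P_1$ is coprime to $P_0$, so it lies outside this hyperplane. In both cases $\Spec\QH_T$ is smooth over $\ZZ[q]$ at the point in question. The remaining points lie over a subset of codimension at least two in $\Spec\ZZ[y,q]$, and likewise in $\Spec\CC[y]$ when $q\in(\CC^*)^\rho$ is fixed. By Serre's criterion, both rings are normal.

The ring $\QH_T$ is nonnegatively graded with $\ZZ$ in degree zero. So its spectrum is connected, and it is a domain.

Now fix $q\in(\CC^*)^\rho$, and let $\mathbb A\cong\CC^n$ be the space of coefficients of $A_1,\dots,A_{\rho+1}$. The map sending a point of $\mathbb A$ to the polynomial $P_0$ has finite fibers, because $\QH_{T,q}$ is finite over $\CC[y]$. So $P_0$ has distinct roots off a hypersurface $\Sigma\subset\mathbb A$. At a general point of any component of $\Sigma$, it has one double root and no other multiple root.

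The covering of $\mathbb A\setminus\Sigma$ by orderings of the roots is a dense open subset of $\Spec\QH_{T,q}$. It suffices to show that its monodromy group is $S_n$. The group $\pi_1(\mathbb A\setminus\Sigma)$ is generated by meridians, and each meridian acts trivially or by a transposition. On the hypersurface $\{P_0(t)=0\}\subset\mathbb A\times\CC$ we have $P_1(t)\ne0$, so we can solve for the constant term of $A_1$. This hypersurface is thus a graph over an open subset of an affine space, and is irreducible. Hence the monodromy group is transitive. A transitive subgroup of $S_n$ generated by transpositions is $S_n$.
\end{proof}

The next proof uses convexity on the positive real locus, as in \cite{Rie06}.

\begin{lem}\label{lem:exists}
For every $q\in(\CC^*)^\rho$, there are $y\in\CC^n$ and a critical point of $W^T$ at $(y,q)$ at which no Pl\"ucker coordinate vanishes.
\end{lem}

\begin{proof}
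The form $dW^T$ is polynomial in $q$, so we may first take $q=0$ and $y=(1,2,\dots,n)$. On the rectangles chart, use the coordinates $z_v=p^i_{j\times k}/p^i_{(j-1)\times(k-1)}$. They are indexed by the vertices $v=(i,j,k)$ of $\rho$ grids, of sizes $r_i\times m_i$. Orient the edges of each grid towards increasing $j$ and $k$. Add an arrow into each vertex $(i,1,1)$ from a source labeled $1$. For an arrow $\alpha$, let $x_\alpha$ be the label of its head divided by the label of its tail.

The comparison of the Marsh--Rietsch and EHX mirrors \cite{MR}, applied to each factor, gives $W_P|_{q=0}=\sum_\alpha x_\alpha$. A frozen variable is the product of the $z_v$ along a diagonal of its grid, and each diagonal arises once. So $\prod_\beta f_\beta=\prod_vz_v$, and
\[ W^T=\sum_\alpha x_\alpha-\sum_v\log z_v. \]
Each $z_v$ is the product of the $x_\alpha$ along any path from the source to $v$. Averaging over all such paths shows that, on the positive real locus,
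\[ W^T=\sum_\alpha(x_\alpha-c_\alpha\log x_\alpha)\qquad\text{with all }c_\alpha>0. \]
This function is proper and bounded below, and its Hessian in the coordinates $\log z_v$ is positive definite. So it has a nondegenerate critical point, at which all Pl\"ucker coordinates are positive.

By the implicit function theorem, the lemma holds for all $q$ near $0$. For $s\in\CC^*$, the scaling $(p^i_\lambda,y,q_i)\mapsto(s^{|\lambda|}p^i_\lambda,sy,s^{\deg q_i}q_i)$ multiplies $dW^T$ by $s$. Hence the lemma holds for all $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Theorem \ref{thm:equiv}, $\Jac(W^T_C)=\QH_T[g^{-1}]$ for some $g\in\QH_T$. By Lemma \ref{lem:exists}, the image of $g$ in every $\QH_{T,q}$ is nonzero. So by Proposition \ref{prop:normal}, $\Jac(W^T_C)$ lies between the normal domain $\QH_T$ and its field of fractions. Since $\QH_T$ is finite over $\ZZ[y,q]$, this proves (a). The same argument applies to $\QH_{T,q}$ over $\CC[y]$. Finally, the determinant of multiplication by $g$ on the domain $\QH_{T,q}$ is a nonzero polynomial in $y$. Wherever it does not vanish, $g$ specializes to a unit. This proves (b).
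\end{proof}

\section{Proof of Theorem \ref{thmD}}\label{sec:D}

In this section we work over $\CC$ and set $y=0$. Let $\ell=\dim\Fl$. For $W=W_P$ or $W=\WL$, let $\Omega^k$ be the module of algebraic $k$-forms on the domain of $W$, relative to the torus of quantum parameters. The Brieskorn lattice is
\[ G(W)=\Omega^\ell[\hbar]\big/(\hbar d+dW\wedge)\,\Omega^{\ell-1}[\hbar]. \]
In the Gauss--Manin connection, $q_i\partial_{q_i}$ acts by $\hbar\,\mathrm{Lie}_\xi+\xi(W)$, where $\xi$ is any lift of this vector field. In the Dubrovin connection it acts by $\hbar q_i\partial_{q_i}+c_1(Q_i)*{}$.

The Lie theoretic mirror carries a nowhere vanishing relative volume form $\omega_Z$. Suitably normalized, its restriction to each fiber is $\pm\bigwedge_ad\log g_a$, where $g_1,\dots,g_\ell$ are coordinates on a dense torus; see \cite[\S7]{Rie08}, \cite[\S6.6]{LT} and \cite[\S4]{Chow25}. We use the non-equivariant specialization of Chow's theorem.

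\begin{thm}[{\cite[Theorem 1.2]{Chow}}]\label{thm:chow}
There is a $\CC[q^{\pm1},\hbar]$-linear isomorphism $G(\WL)\to\QH[q^{-1}]\otimes\CC[\hbar]$ which intertwines the two connections and sends $[\omega_Z]$ to $1$.
\end{thm}

Let $\omega=\bigwedge d\log p^i_{j\times k}$, where the product is over all nonempty rectangles.

\begin{lem}\label{lem:volume}
The form $\Psi^*\omega_Z$ is a nonzero constant multiple of $\omega$.
\end{lem}

\begin{proof}
On the rectangles chart, $\Psi^*\omega_Z=\gamma\,q^{\mathbf d}p^{\mathbf a}\omega$ for a nonzero constant $\gamma$ and a Laurent monomial $q^{\mathbf d}p^{\mathbf a}$. A wedge of logarithmic differentials has at most a simple pole along any divisor. Applying this to the divisors $p^i_{j\times k}=0$ and $p^i_{j\times k}=\infty$ gives $\mathbf a=0$. Now fix $q$, and choose a compact torus $\{|p^i_{j\times k}|=\mathrm{const}\}$ that avoids the zeros and poles of the $g_a$. Integrating over it shows that $\gamma q^{\mathbf d}$ is, up to sign, the degree of a map of compact tori. So $\gamma q^{\mathbf d}$ is an integer for every $q$, and $\mathbf d=0$.
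\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
By Theorem \ref{thm:embed}, restriction gives a map $\Psi^*:G(\WL)\to G(W_P)$ compatible with the connections. Let $\iota$ be its composite with the inverse of the isomorphism in Theorem \ref{thm:chow}. By Lemma \ref{lem:volume}, we can rescale $\iota$ by a constant so that $\iota(1)=[\omega]$.

Modulo $\hbar$, the map $\Psi^*$ is restriction of Jacobi rings. By \S\ref{sec:crit}, it is the localization map $\QH[q^{-1}]\to\QH[q^{-1},D^{-1}]$ with complex coefficients. By Theorem \ref{thmB}, this map is injective, it is bijective after inverting $\Delta$, and it is not surjective if $\rho\ge2$. In particular, $\iota$ is not surjective if $\rho\geq2$.

Next we check that $G(W_P)$ has no $\hbar$-torsion. Put $\nabla=\hbar d+dW_P\wedge$, and suppose that $\hbar\alpha=\nabla\zeta$. The constant term $\zeta_0$ of $\zeta$ satisfies $dW_P\wedge\zeta_0=0$. The critical scheme has finite fibers over $(\CC^*)^\rho$, so it has codimension $\ell$, and the Koszul complex is exact below its top degree. Hence $\zeta_0=dW_P\wedge\zeta_1$ for some $\zeta_1$. Then $\zeta-\nabla\zeta_1=\hbar\zeta_2$ for some $\zeta_2$, and $\alpha=\nabla\zeta_2$.

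It follows that an element of $\ker\iota$ is divisible by every power of $\hbar$. The source of $\iota$ is free, so $\iota$ is injective. After inverting $\Delta$, the map $\iota$ is bijective modulo $\hbar$. Both modules are free of $\hbar$-torsion, so it is bijective modulo every power of $\hbar$, and hence on completions.

Finally, consider $\Fl(3;2,1)$, and fix $q\in(\CC^*)^2$ and $\hbar\ne0$. The fiber $Z_q$ consists of the lower triangular matrices with $b_{31}=1$, $b_{21}b_{32}-b_{22}=q_1$ and $\det b=q_1^2q_2$. In the coordinates $u=b_{21}$, $v=b_{32}$, $x=b_{11}$, it is the set $\{x\ne0,\ uv\ne q_1\}$. Formulas \eqref{eq:WP} and \eqref{eq:b} give
\[ \WL=u+v+\frac{xv}{q_1}+\frac{q_1q_2\,u}{x(uv-q_1)}. \]
The complement of $Y^\circ$ in $Z_q$ is the smooth divisor $E=\{u=0\}\cong\CC\times\CC^*$, on which $\WL=v(1+x/q_1)$. The Gysin sequence for the cohomology of $\hbar d+d\WL\wedge$ ends with
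\[ H^3(Z_q)\to H^3(Y^\circ)\to H^2(E)\to0. \]
Here $H^2(E)$ is the quotient of $\CC[v,x^{\pm1}]$ by the images of $\hbar\partial_v+1+x/q_1$ and $\hbar\partial_x+v/q_1$. The quotient by the first image has basis $1,v,v^2,\dots$, and the second operator sends $v^k$ to $v^{k+1}/q_1$. So $H^2(E)$ is one-dimensional. Thus $\iota$ has a one-dimensional cokernel at every such $(q,\hbar)$, and inverting $\Delta$ does not make it surjective.
\end{proof}

\end{document}
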